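\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}

\newcommand{\define}{\textbf}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\triple}{{\bm{\tau}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Eta}{\mathrm{H}}
\newcommand{\Fl}{\mathit{Fl}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title{Classical-type degeneracy loci by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Anderson and Fulton's theta- and eta-polynomial formulas for degeneracy loci in types B, C, and D. At a torus-fixed point, the class of the locus is a sum over coordinate flags, and the residue theorem turns the raising operator expression into the same sum. The three types differ by one linear factor in a denominator. In particular, the Euler class terms of type D come from a residue at the origin.

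An appendix gives a criterion for the generic locus to have the expected codimension, and an example in which it does not.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When two flags in a symplectic or orthogonal vector bundle are required to meet in prescribed dimensions, one wants to express the class of the resulting locus by Chern classes. Anderson and Fulton \cite{AF} did this for the loci
\[
 \Omega_\triple=\{x\in X \mid \dim(E_{p_i}\cap F_{q_i})\geq k_i \text{ for } 1\leq i\leq s\}
\]
attached to \emph{triples} $\triple=(\bk,\bp,\bq)$. Here the $E_p$ are isotropic, and each $F_q$ is isotropic or coisotropic. Their answer extends the Pfaffians of Kazarian \cite{K} and the theta- and eta-polynomials which arise from isotropic Grassmannians \cite{BKT1,BKT2,IM,TW}. Our purpose is to give a simpler proof of their theorem.

\begin{thm*}
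Let $\triple$ be a triple, with associated partition $\lambda$.
\begin{enumerate}
\item[(C)] In type C, \quad $[\Omega_\triple]=\Theta^{(\rho)}_\lambda(c(1),\ldots,c(\ell))$.
\smallskip
\item[(B)] In type B, \quad $2^r\,[\Omega_\triple]=\Theta^{(\rho)}_\lambda(c(1),\ldots,c(\ell))$.
\smallskip
\item[(D)] In type D, \quad $2^r\,[\Omega_\triple]=\Eta^{(\rho)}_\lambda(c(1),\ldots,c(\ell))$.
\end{enumerate}
\end{thm*}

The notation is explained before Theorems~\ref{t.C}, \ref{t.B}, and \ref{t.D}. The formulas hold with integer coefficients, for every triple and every variety $X$. As in \cite{AF}, the symbol $[\Omega_\triple]$ stands for a refined class of codimension $|\lambda|$, supported on the locus. We show that it is the fundamental class in the situation intended there, namely, when the locus has codimension $|\lambda|$ and the rank conditions are generically equalities.

One qualification should be made plainly. It is asserted in \cite{AF} that generic bundles always produce this situation, and for some triples that is false (\S\ref{ss.example}). For those triples, what we prove is the formula for the refined class. In the appendix we verify the assertion about codimension under a numerical condition, which holds for all the Pfaffian loci and for Schubert varieties in Grassmannians.

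The argument has three steps. First, one application of the excess intersection formula computes a multiple of the relevant class on a tower of projective bundles. Next comes the ``split case'', where both flags are spanned by vectors from one basis. There the multiplier can be divided out, and the theorem is an instance of the residue theorem. The general case then follows from a splitting principle.

Here is the background we need. We work over an algebraically closed field, of characteristic other than $2$ in type B. In a \define{split case}, $V$ is a vector space with basis $v_{\pm1},\ldots,v_{\pm n}$ of isotropic vectors, together with a further vector $v_0$ in type B, and $v_b$ pairs nontrivially only with $v_{-b}$. The flags are spanned by basis vectors, and all classes are equivariant for the group $T$ of diagonal isometries. Let $-x_b$ be the first Chern class of the line spanned by $v_b$, so $x_{-b}=-x_b$. The ring $\Lambda=A_T^*(\mathrm{pt})$ is $\Z[x_1,\ldots,x_n]$ in types C and D, and $\Z[x_0,\ldots,x_n]/(2x_0)$ in type B. We compute in its total ring of fractions, where the roots are invertible; these include $x_a\pm x_b$ for $|a|\neq|b|$.

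\begin{enumerate}[(a)]
\item \label{f.chi} For a bundle $W$ of rank $w$, put $\chi_W(z)=\sum_m c_m(W)z^{w-m}$. This is multiplicative in exact sequences, and $\chi_W(c_1(L^*))=c_w(W\otimes L^*)$ for a line bundle $L$.

\item \label{f.res} Let $\Res_z$ denote the coefficient of $z^{-1}$ in an expansion in decreasing powers of $z$. If $g$ is a polynomial and the differences $y_i-y_j$ are invertible for $i\neq j$, then
\[
 \Res_z\frac{g(z)}{\prod_i(z-y_i)}=\sum_i\frac{g(y_i)}{\prod_{j\neq i}(y_i-y_j)}.
\]

\item \label{f.loc} On a tower of projective bundles with invertible tangent weights, the integral of an equivariant class is the sum, over the fixed points, of its restriction divided by the product of the tangent weights.

\item \label{f.split} Suppose an operational Chow class is assigned to each symplectic (or orthogonal) bundle of given rank with two complete isotropic flags, compatibly with pullback. If it vanishes in every split case, then it always vanishes.
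\end{enumerate}

All four are standard. Fact \eqref{f.res} is the residue theorem, proved by partial fractions. Fact \eqref{f.loc} is the localization formula. For a single projective space it is \eqref{f.res}, since $g(c_1(\mathcal{O}(1)))$ integrates over $\P(W)$ to $\Res_z(g/\chi_W)$, and for a tower one iterates. A class as in \eqref{f.split} is an element of $A_B^*(G/B)=A_T^*(G/B)$, where $G$ is the full isometry group and $B$ is the stabilizer of a flag \cite[Proposition~19]{EG2}. Its values in the split cases are its restrictions to the fixed points. These determine it, because the Schubert classes span, and their restrictions form a triangular matrix with products of roots on the diagonal.

We close with some comments on earlier work. The proof in \cite{AF} passes through four successively more general kinds of triples. Its last step inserts redundant rank conditions, and needs two lemmas on raising operators, with quadratic relations among the Chern classes, to see that the polynomial is unchanged. In the orthogonal types it also needs the Chow rings of quadric bundles, and in type D a theorem of Edidin and Graham on top Chern classes \cite{EG1}. None of this is used here; facts \eqref{f.loc} and \eqref{f.split} take its place. Tamvakis \cite{T} proves formulas of the same kind for \emph{amenable} Weyl group elements, using divided differences, and he gives counterexamples to some statements in \cite{AF}. Our references to \cite{AF} are to its revised version of 2019.

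Most of our ingredients are borrowed. The tower of projective bundles comes from Kempf and Laksov \cite{KL}, by way of \cite{K,AF}. The scheme $K$ below is a version of Darondeau's isotropic Kempf--Laksov bundle, which he describes as a zero locus in the Grassmannian case \cite{D}. Pushing forward by extracting a coefficient from a Laurent series, and inserting a relative point class, are familiar devices; see \cite{DP,HIMN}. Ikeda \cite{I} obtained Pfaffian formulas from restrictions to fixed points. The conversion of fixed-point sums into iterated residues is used by B\'erczi and Szenes \cite{BS}, and by Zielenkiewicz for the classical groups \cite{Z}. What we add is that the single identity \eqref{e.excess} suffices for every triple, and that the eta-polynomial is accounted for by a pole at the origin.

\section{Type C: symplectic bundles}\label{s.C}

A \define{triple of type C} consists of integers
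\[
 0=k_0<k_1<\cdots<k_s,\qquad p_1\geq\cdots\geq p_s>0,\qquad q_1\geq\cdots\geq q_s,
\]
with all $q_i\neq0$. Five more conditions, (c1)--(c5), are imposed in \cite{AF}; among other things, they make the sequence $\lambda$ below a partition. The formula holds without them, and only (c3) will appear, in the appendix.

Put $\ell=k_s$. For $k_{i-1}<j\leq k_i$, write
\[
 p(j)=p_i,\qquad q(j)=q_i,\qquad h_j=k_i-j,
\]
and let $r$ be the number of $j$ with $q(j)>0$. The sequences $\rho=\rho(\triple)$ and $\lambda=\lambda(\triple)$ of \cite{AF} are given by $\rho_j=\#\{i<j\mid q(i)+q(j)>0\}$ and
\[
 \lambda_j=\begin{cases} p(j)+q(j)+h_j-1 & \text{if } j\leq r,\\ p(j)+q(j)+h_j+j-1-\rho_j & \text{if } j>r.\end{cases}
\]
The \define{theta-polynomial} is
\[
 \Theta^{(\rho)}_\lambda(c(1),\ldots,c(\ell))=\left(\prod_{j=1}^\ell\frac{\prod_{i<j}(1-R_{ij})}{\prod_{i\leq\rho_j}(1+R_{ij})}\right)c(1)_{\lambda_1}\cdots c(\ell)_{\lambda_\ell}.
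\]
Here $R_{ij}$ raises the $i$th subscript by one and lowers the $j$th by one. The operator is expanded as a power series and applied to the subscripts, after which $c(j)_m$ is set to zero for $m<0$.

Let $V$ be a symplectic bundle of rank $2n$ on $X$, with complete isotropic flags $E_n\subset\cdots\subset E_1$ and $F_n\subset\cdots\subset F_1$. Put $F_{n+1}=0$, and $F_q=F_{1-q}^\perp$ for $q<0$. (If only part of each flag is given, the rest exists on a tower of projective bundles, and pullback to such a tower is injective on Chow groups.) Write $E(j)=E_{p(j)}$ and $F(j)=F_{q(j)}$. All we need to know about $\rho$ and $\lambda$ is that
\begin{gather}
 \text{for } i<j,\quad F(i)\perp F(j)\iff i\leq\rho_j, \label{e.rho}\\
 \lambda_j=\rk(V/F(j))-\rk E(j)+j+h_j-\rho_j. \label{e.lambda}
\end{gather}

The locus $\Omega_\triple$ is the subscheme defined by the appropriate minors of the maps $E_{p_i}\to V/F_{q_i}$. Let $\Omega^\circ_\triple$ be its open subscheme where $\dim(E_{p_i}\cap F_{q_i})=k_i$ for all $i$. Set $c(j)=c(V-E(j)-F(j))$.

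\begin{thm}\label{t.C}
In type C, $[\Omega_\triple]=\Theta^{(\rho)}_\lambda(c(1),\ldots,c(\ell))$.
\end{thm}

\subsection{The refined class}\label{ss.class}

Let $\Fl\to X$ be the bundle of flags $D_1\subset\cdots\subset D_\ell\subset V$ with $\rk D_j=j$, and put $t_j=-c_1(D_j/D_{j-1})$. It contains the subvarieties
\begin{align*}
 I&=\{D_\ell\text{ is isotropic}\},\\
 Y&=\{D_j\subseteq E(j)\text{ for all } j\},\\
 P&=\{D_j\subseteq F(j)\text{ for all } j\}.
\end{align*}
These are smooth over $X$ (possibly empty), and $Y\subseteq I$. The projection $\pi\colon Y\to X$ is the tower of the projective bundles $\P(E(j)/D_{j-1})$. Similarly $P$ is a tower, cut out in $\Fl$ by the successive vanishing of the maps $D_j/D_{j-1}\to V/F(j)$. So $[P]=\prod_j\chi_{V/F(j)}(t_j)$, by \eqref{f.chi}.

The symplectic form gives a regular section of $\cS=\bigwedge^2D_\ell^*$ on $\Fl$, with zero scheme $I$. Let $\cN\subseteq\cS$ consist of the forms for which $D_{\rho_j}\perp D_j$ for all $j$. By \eqref{e.rho}, the set of pairs $i<j$ with $i\leq\rho_j$ is stable under decreasing either index. So in any frame adapted to the flag, $\cN$ is defined by the vanishing of exactly these matrix entries. It is therefore a subbundle, and $\cS/\cN$ has Chern roots $t_i+t_j$ for $i\leq\rho_j$.

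On $P$, the section lies in $\cN$, and its zero scheme is $K=P\cap I$. Let $\kappa\in A_*K$ be its localized top Chern class as a section of $\cN$ \cite[\S14.1]{F}. Let $\zeta$ be the refined pullback of $\kappa$ along $Y\hookrightarrow I$. This is a class on $Z=Y\cap P$, and $\pi(Z)=\Omega_\triple$. The \define{refined class} of the locus is
\[
 [\Omega_\triple]=\pi_*\bigl(t_1^{h_1}\cdots t_\ell^{h_\ell}\cdot\zeta\bigr).
\]
It has codimension $|\lambda|$ by \eqref{e.lambda}. Each operation in its construction is bivariant \cite[Chapter~17]{F}, so it defines an operational class on $X$, compatible with pullback.

\begin{lem*}
Suppose $X$ is Cohen--Macaulay, $\Omega_\triple$ has codimension at least $|\lambda|$, and $\Omega_\triple\smallsetminus\Omega_\triple^\circ$ has codimension greater than $|\lambda|$. Then $[\Omega_\triple]$ is the fundamental class of the closure of $\Omega_\triple^\circ$. In particular, it is the fundamental class of $\Omega_\triple$ when $\Omega^\circ_\triple$ is dense in $\Omega_\triple$ and has codimension $|\lambda|$.
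\end{lem*}

\begin{proof}
We may remove $\Omega_\triple\smallsetminus\Omega_\triple^\circ$ from $X$. On $\Omega_\triple^\circ$, the kernels of the maps $E_{p_i}\to V/F_{q_i}$ are nested subbundles $U_i$ of ranks $k_i$, and $Z$ is the product of the complete flag bundles of the quotients $U_i/U_{i-1}$. Its fibers have dimension $\sum h_j$, so $Z$ has the expected dimension. Since $P$ is Cohen--Macaulay, the local equations of $Z$ in $P$ form a regular sequence, and $\zeta=[Z]$ \cite[Propositions~7.1 and~14.1]{F}. Finally, $\prod t_j^{h_j}$ is the class of a point on each fiber, which is a tower of projective bundles of relative dimensions $h_1,\ldots,h_\ell$.
\end{proof}

We return to an arbitrary $X$. The restriction of $[P]$ to $I$ is the localized top Chern class of the same section on $P$, now regarded as a section of $\cS$. By the excess intersection formula \cite[Theorem~6.3]{F}, it equals $c_{\mathrm{top}}(\cS/\cN)\cdot\kappa$. Restricting further to $Y$, we obtain
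\begin{equation}\label{e.excess}
 \zeta\cdot\prod_{j=1}^\ell\prod_{i\leq\rho_j}(t_i+t_j)=\prod_{j=1}^\ell\chi_{V/F(j)}(t_j).
\end{equation}

\subsection{Split case}\label{ss.split}

Call a flag $D_1\subset\cdots\subset D_j$ \emph{admissible} if each $D_i$ is spanned by $i$ basis vectors lying in $E(i)\cap F(i)$. For such a flag, $t_i=x_b$, where $v_b$ is the basis vector added at the $i$th step. Put
\begin{equation}\label{e.w}
 w_j=\frac{t_j^{h_j}\,\chi_{V/F(j)}(t_j)}{\chi_{E(j)/D_j}(t_j)\,\prod_{i\leq\rho_j}(t_i+t_j)}.
\end{equation}
The denominator is invertible, since the isotropic space $E(j)$ cannot contain both $v_b$ and $v_{-b}$.

The class $\zeta$ vanishes at fixed points outside $Z$, and the fixed points in $Z$ are the admissible flags of length $\ell$. At these, $\zeta$ is determined by \eqref{e.excess}, and the product of the tangent weights of $Y$ is $\prod_j\chi_{E(j)/D_j}(t_j)$. So \eqref{f.loc} gives
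\begin{equation}\label{e.sum}
 [\Omega_\triple]=\sum_{D_\bullet\text{ admissible}}w_1w_2\cdots w_\ell.
\end{equation}

To evaluate the theta-polynomial, introduce variables $z_1,\ldots,z_\ell$, and set
\begin{equation}\label{e.phi}
 \phi_j=\Bigl(\sum_{m\geq0}c(j)_m\,z_j^{\lambda_j-1-m}\Bigr)\frac{\prod_{i<j}(1-z_i/z_j)}{\prod_{i\leq\rho_j}(1+z_i/z_j)}.
\end{equation}
This is a Laurent series in $z_j^{-1}$ whose coefficients are polynomials in the earlier variables. Define polynomials $f_j(z_1,\ldots,z_j)$ by
\[
 f_\ell=1,\qquad f_{j-1}=\Res_{z_j}(\phi_jf_j).
\]
Multiplying the first factor of \eqref{e.phi} by $z_j^a$ and applying $\Res_{z_j}$ yields $c(j)_{\lambda_j+a}$. Thus $z_i/z_j$ acts as $R_{ij}$, and $f_0=\Theta^{(\rho)}_\lambda$.

Now fix an admissible flag $D_1\subset\cdots\subset D_{j-1}$, and substitute $z_i=t_i$ for $i<j$ and $z_j=z$. By \eqref{e.lambda}, $\phi_j$ becomes
\begin{equation}\label{e.rational}
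 z^{h_j}\,\frac{\chi_{V/F(j)}(z)}{\chi_{E(j)}(z)}\cdot\frac{\prod_{i<j}(z-t_i)}{\prod_{i\leq\rho_j}(z+t_i)}
 =\frac{z^{h_j}\,\chi_{D_{\rho_j}^\perp/F(j)}(z)}{\chi_{E(j)/D_{j-1}}(z)}.
\end{equation}
For the equality, note that $F(j)\subseteq D_{\rho_j}^\perp$ by \eqref{e.rho}, and that $V/D_{\rho_j}^\perp\cong D_{\rho_j}^*$.

The right side shows that the poles are simple, and lie among the $x_b$ for which $v_b$ is in $E(j)$ but not in $D_{j-1}$. Any such $v_b$ lies in $D_{\rho_j}^\perp$. If $v_b\notin F(j)$, the numerator therefore vanishes at $x_b$. If $v_b\in F(j)$, adjoining it to $D_{j-1}$ gives an admissible flag, and the residue at $x_b$ is $w_j$. By \eqref{f.res},
\begin{equation}\label{e.step}
 f_{j-1}(t_1,\ldots,t_{j-1})=\sum_{D_j}w_j\,f_j(t_1,\ldots,t_j),
\end{equation}
the sum being over the admissible extensions of the flag. Applying this for $j=1,\ldots,\ell$ shows that $f_0$ is the sum in \eqref{e.sum}.

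\subsection{General case}

The two sides of Theorem~\ref{t.C} are compatible with pullback, and they agree in every split case. By \eqref{f.split}, they are equal. \qed

\section{Type B: odd orthogonal bundles}\label{s.B}

The triples, the sequences $\rho$ and $\lambda$, and the theta-polynomial are those of \S\ref{s.C}. Now $V$ has rank $2n+1$ and carries a nondegenerate quadratic form with values in the trivial line bundle. The isotropic flags are indexed as before, and again $F_q=F_{1-q}^\perp$ for $q<0$. Thus $V/F_q$ has rank $n+q$ for all $q\neq0$. Here and in type D we assume, as in \cite[Appendix~B]{AF}, that the given flags extend to maximal isotropic subbundles, so that they can be completed as in \S\ref{s.C}.

Let $M=\det V$; the form shows that $2c_1(M)=0$. Set
\[
 c(j)=\begin{cases}c(V-E(j)-F(j)-M)&\text{if } j\leq r,\\ c(V-E(j)-F(j))&\text{if } j>r.\end{cases}
\]
Property \eqref{e.rho} still holds. So does \eqref{e.lambda}, once $1$ is subtracted from its right side for $j\leq r$.

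\begin{thm}\label{t.B}
In type B, $2^r\,[\Omega_\triple]=\Theta^{(\rho)}_\lambda(c(1),\ldots,c(\ell))$.
\end{thm}

\subsection{The refined class}\label{ss.classB}

Repeat \S\ref{ss.class}, taking $\cS$ to be the bundle of quadratic forms on $D_\ell$, and requiring in addition that the forms in $\cN$ vanish on $D_r$. The Lemma and its proof are unchanged. The bundle $\cS/\cN$ has the further Chern roots $2t_1,\ldots,2t_r$, so \eqref{e.excess} becomes
\begin{equation}\label{e.excessB}
 2^r\zeta\cdot t_1\cdots t_r\cdot\prod_{j=1}^\ell\prod_{i\leq\rho_j}(t_i+t_j)=\prod_{j=1}^\ell\chi_{V/F(j)}(t_j).
\end{equation}

\subsection{Split case}

Here $M$ is isomorphic to the line spanned by $v_0$, so $\chi_M(z)=z-x_0$. Since $2t_j=2\chi_M(t_j)$, Equation~\eqref{e.excessB} shows that $2^r[\Omega_\triple]$ is the sum in \eqref{e.sum}, with $w_j$ divided by $\chi_M(t_j)$ for each $j\leq r$. On the other side, for $j\leq r$ the changes in $c(j)$ and in \eqref{e.lambda} divide the function \eqref{e.rational} by $\chi_M(z)$.

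This creates no new pole. Indeed, $v_0$ lies in $D_{\rho_j}^\perp$ and not in the isotropic space $F(j)$, so $\chi_M(z)$ divides the numerator on the right of \eqref{e.rational}. Hence \eqref{e.step} holds with the new $w_j$. This proves the split case, and \eqref{f.split} gives the general one. \qed

\section{Type D: even orthogonal bundles}\label{s.D}

In a \define{triple of type D}, the three sequences are monotone as before, but now $p_s\geq0$, and the excluded value of $q_i$ is $-1$. Again we do not need the further conditions of \cite{AF}. Let $r$ be the number of $j$ with $q(j)\geq0$. Put $\rho_j=\#\{i<j\mid q(i)+q(j)\geq0\}$ and
\[
 \lambda_j=\begin{cases} p(j)+q(j)+h_j & \text{if } j\leq r,\\ p(j)+q(j)+h_j+j-\rho_j & \text{if } j>r.\end{cases}
\]

The orthogonal bundle $V$ has rank $2n$. For $p,q\geq0$, the bundles $E_p$ and $F_q$ are isotropic of ranks $n-p$ and $n-q$, and $F_{-q}=F_q^\perp$. Properties \eqref{e.rho} and \eqref{e.lambda} hold in the same form as in type B. The parity of $\dim(E_0\cap F_0)$ is locally constant, so we may define
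\begin{align*}
 d(j)&=c(V-E(j)-F(j)),\\
 e(j)&=(-1)^{\dim(E_0\cap F_0)}\,c\bigl(E_0/E(j)+F_0/F(j)\bigr)\quad\text{for } j\leq r.
\end{align*}
Put $e(j)=0$ for $j>r$, and $c(j)=d(j)+(-1)^je(j)$.

Let $\delta_j$ be the operator which sets the symbol $e(j)$ to zero. The \define{eta-polynomial} $\Eta^{(\rho)}_\lambda$ is defined like the theta-polynomial, with $\delta_i\delta_jR_{ij}$ in place of $R_{ij}$.

\begin{thm}\label{t.D}
In type D, $2^r\,[\Omega_\triple]=\Eta^{(\rho)}_\lambda(c(1),\ldots,c(\ell))$.
\end{thm}

\subsection{The refined class}

The construction, the Lemma, and Equation~\eqref{e.excessB} are exactly as in \S\ref{ss.classB}. In this type the generic locus is understood in \cite{AF} to be the closure of $\Omega_\triple^\circ$, and that is the locus whose class the Lemma produces. Its multiplicities are all $1$, by the Proposition of Appendix~\ref{s.A}.

\subsection{Split case}

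By \eqref{e.excessB}, $2^r[\Omega_\triple]$ is the sum in \eqref{e.sum}, with $w_j$ divided by $t_j$ for each $j\leq r$.

Define $\phi_j$ by \eqref{e.phi}, with $d(j)$ in place of $c(j)$, and put
\begin{equation}\label{e.recD}
 f_\ell=1,\qquad f_{j-1}=\Res_{z_j}(\phi_jf_j)+(-1)^je(j)_{\lambda_j}\,f_j\big|_{z_j=0}.
\end{equation}
Then $f_0=\Eta^{(\rho)}_\lambda$. To see this, expand $\prod_j\bigl(d(j)_{\lambda_j}+(-1)^je(j)_{\lambda_j}\bigr)$. On a term containing $d(j)$, the operator $\delta_j$ acts as $1$. On a term containing $e(j)$ it acts as $0$, which deletes each factor of the raising operator involving the index $j$. The second summand of \eqref{e.recD} does the same: omitting $\phi_j$ deletes the factors which pair $j$ with a smaller index, and setting $z_j=0$ deletes those which pair it with a larger one.

It remains to prove \eqref{e.step}. For $j>r$ nothing has changed. For $j\leq r$ we have $\rho_j=j-1$, and the function \eqref{e.rational} is divided by $z$, giving
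\[
 z^{h_j-1}\,\frac{\chi_{V/F(j)}(z)}{\chi_{E(j)}(z)}\prod_{i<j}\frac{z-t_i}{z+t_i}.
\]
Its nonzero poles contribute the right side of \eqref{e.step}, as before. If $h_j>0$, there is no pole at $0$. Moreover $e(j)_{\lambda_j}=0$, because $\lambda_j$ exceeds the rank $p(j)+q(j)$, so \eqref{e.step} holds. If $h_j=0$, the residue at $0$ is
\[
 (-1)^{j-1}\frac{c_{\mathrm{top}}(V/F(j))}{c_{\mathrm{top}}(E(j))}
 =(-1)^{j-1}\frac{c_n(V/F_0)}{c_n(E_0)}\,c_{\lambda_j}\bigl(E_0/E(j)+F_0/F(j)\bigr).
\]
Each of $E_0$ and $V/F_0$ has one weight from each pair $\pm x_b$. The two weights are opposite exactly when the corresponding basis vector of $E_0$ lies in $F_0$. Hence $c_n(V/F_0)/c_n(E_0)=(-1)^{\dim(E_0\cap F_0)}$, and the residue is $(-1)^{j-1}e(j)_{\lambda_j}$. So the pole at $0$ cancels the second summand of \eqref{e.recD}, and \eqref{e.step} holds again. This proves the split case, and \eqref{f.split} gives the general one. \qed

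\begin{rmk*}
The identity $c_n(V/F_0)=(-1)^{\dim(E_0\cap F_0)}c_n(E_0)$ is the relation of Edidin and Graham \cite{EG1}. We needed it only in the split case, where it is a count of signs.
\end{rmk*}

\appendix

\section{On generic loci}\label{s.A}

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we examine the codimension and the multiplicities of the generic locus, which are taken for granted in \cite{AF}. Thus $V$ is a vector space with basis $v_b$ as in the introduction, $F_\bullet$ is fixed, and $X=G/B$ is the variety of all complete isotropic flags $E_\bullet$. Every refined class $[\Omega_\triple]$ is pulled back from the $B$-equivariant one on this $X$.

\subsection{A criterion}

In this subsection, for type D, we add $1$ to each nonnegative $q_i$. In all three types we may then take
\[
 F(j)=\operatorname{span}\{v_b\mid b\geq q(j)\}.
\]
We assume that
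\begin{equation}\label{e.c3}
 j-\rho_j\leq-q(j)\qquad\text{for } j>r.
\end{equation}
Every triple of \cite{AF} satisfies this, by condition (c3) or (d3) there. Consider also the following condition:
\begin{equation}\label{e.star}
 \#\{k\mid q(i)\leq|q(k)|\leq-q(j)\}\leq 2-q(i)-q(j)\quad\text{if } 0<q(i)\leq-q(j).
\end{equation}
It is vacuous when all $q_i$ have the same sign, as for the Pfaffian loci. It also holds when the numbers $|q(1)|,\ldots,|q(\ell)|$ are distinct, as in the usual description of Schubert varieties in isotropic Grassmannians. (For the latter case, compare \cite{D}.)

\begin{prop*}
The scheme $\Omega_\triple^\circ$ is generically reduced. If \eqref{e.star} holds, then $\Omega_\triple$ has codimension at least $|\lambda|$, and $\Omega_\triple\smallsetminus\Omega_\triple^\circ$ has codimension greater than $|\lambda|$, so the Lemma of \S\ref{ss.class} applies.
\end{prop*}

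\begin{proof}
The schemes $I$, $P$, and $K$ are products of $X$ with schemes $I_0$, $P_0$, and $K_0$. The projection $Y\to I_0$ is an equivariant map from a smooth variety to a flag variety of $G$, so it is a smooth fibration, and $Z$ is the inverse image of $K_0$. We will show that $K_0$ is generically reduced, and that it has codimension $\rk\cN$ in $P_0$ when \eqref{e.star} holds.

This suffices. The first property passes to $Z$, and then to $\Omega^\circ_\triple$, over which $Z$ is a flag bundle. The second gives $\dim Z\leq\dim X-|\lambda|+\sum h_j$. The fiber of $Z$ over a point of $\Omega_\triple$ has dimension $\sum_j\bigl(\dim(E(j)\cap F(j))-j\bigr)$, which equals $\sum h_j$ on $\Omega_\triple^\circ$ and is larger elsewhere.

The scheme $K_0$ is $B$-stable, so each of its components is the closure of a Schubert cell which is open in $K_0$. Fix such a cell, and let $D_\bullet$ be its fixed point, with $D_k$ spanned by $v_{b_1},\ldots,v_{b_k}$. Let $\sigma_j=\#\{k\mid q(k)+q(j)>0\}$, so $\sigma_j=\rho_j$ for $j>r$. Call a pair $i\leq j$ \emph{degenerate} if
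\[
 q(i)+q(j)\leq0,\qquad b_i>-q(j),\qquad b_j>-q(i).
\]
For such a pair, let $J$ be the set of nonzero integers $m$ with $q(i)\leq m\leq-q(j)$.

We claim that each $m\in J$ is either $b_k$ for some $k<i$, or $-b_k$ for some $k<j$. Suppose not. By isotropy, at least one of $\pm m$ is missing from $b_1,\ldots,b_\ell$. If $-m$ is missing, replace $v_{b_i}$ by $v_{b_i}+\epsilon v_m$. The resulting flags are isotropic, and they lie in $K_0$ because $m\geq q(i)$. For $\epsilon\neq0$ they are outside the cell: since $m<b_i$, the intersection of $D_i$ with $\operatorname{span}\{v_b\mid b\geq b_i\}$ drops in dimension. This contradicts the openness of the cell. If $m$ is missing, argue in the same way with $v_{b_j}+\epsilon v_{-m}$.

If $m=b_k$, then $q(k)\leq-q(j)$, so $k>\sigma_j$. Likewise $m=-b_k$ forces $k>\sigma_i$. The claim therefore gives
\begin{equation}\label{e.count}
 \#J+2\leq(i-\sigma_j)+(j-\sigma_i).
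\end{equation}
If $q(i)<0$, then $\#J=-q(i)-q(j)$, and \eqref{e.count} contradicts \eqref{e.c3}. If $q(i)>0$, then $\#J=1-q(i)-q(j)$, and the right side of \eqref{e.count} counts distinct indices $k$ with $|q(k)|\in J$, so \eqref{e.star} fails. Thus no pair with $q(i)<0$ is degenerate, and under \eqref{e.star} no pair is.

To find the codimension, represent a flag in $P_0$ by a frame of vectors $u_k\in F(k)$. The $\rk\cN$ equations of $K_0$ say that $u_i\perp u_j$ for $i<j$ with $q(i)+q(j)\leq0$, and, in the orthogonal types, that $u_j$ is isotropic for $j>r$. We index the latter by the pairs $(j,j)$. At $u_k=v_{b_k}$, the differential of equation $(i,j)$ involves only the coefficient of $v_{-b_j}$ in $u_i$ and that of $v_{-b_i}$ in $u_j$. It vanishes only if $v_{-b_j}\notin F(i)$ and $v_{-b_i}\notin F(j)$, that is, if the pair is degenerate. Distinct equations involve disjoint sets of coefficients. So under \eqref{e.star} the differentials are independent, and the codimension is $\rk\cN$.

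For reducedness we do not assume \eqref{e.star}. The tangent weights of $I_0$ are distinct roots, so the tangent space to $K_0$ at $D_\bullet$ is spanned by root vectors $\xi$. Each of these satisfies $\xi v_{b_k}\in F(k)$ for all $k$. When the root subgroup is $1+\epsilon\xi$, it follows that its orbit through $D_\bullet$ lies in $K_0$. The remaining case is a short root in type B, where a single $v_{b_k}$ moves, within the span of $v_{b_k}$, $v_0$, and $v_{-b_k}$. Then $v_0\in F(k)$, so $q(k)<0$. The pair $(k,k)$ is therefore not degenerate, so $v_{-b_k}\in F(k)$, and again the orbit lies in $K_0$. Hence $K_0$ has the same tangent space at $D_\bullet$ as its open cell, and it is smooth there.
\end{proof}

\subsection{An example}\label{ss.example}

Some condition such as \eqref{e.star} is necessary. In type C, take $n=5$ and
\[
 \bk=(1,4),\qquad\bp=(2,2),\qquad\bq=(3,-4).
\]
This satisfies (c1)--(c5) of \cite{AF}, with $\rho=(0,0,0,0)$ and $\lambda=(4,1,1,1)$, and it exceeds the bound in \eqref{e.star} by one. The space $E=E_2$ has dimension $4$, the space $F_5$ is a line, and the rank conditions read
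\[
 E\cap F_3\neq0\qquad\text{and}\qquad E\subseteq F_5^\perp.
\]
Both hold whenever $E\supseteq F_5$, and for a general such $E$ they hold with equality. These $E$ form a copy of $IG(3,8)$ in $IG(4,10)$, of codimension $18-12=6$, whereas $|\lambda|=7$. So $\Theta^{(\rho)}_\lambda$ is not the fundamental class of $\Omega_\triple$, nor of the closure of $\Omega_\triple^\circ$.

Discarding the component $\{E\supseteq F_5\}$ does not help. At any other point of $\Omega_\triple$, the space $E$ is orthogonal to two independent vectors of $F_3$, so $\dim(E\cap F_3^\perp)\geq3$. This closed condition fails at $E=\operatorname{span}\{v_5,v_{-2},v_{-3},v_{-4}\}$, yet there the sum \eqref{e.sum} equals
\[
 2x_5(x_5^2-x_1^2)(x_5-x_2)^2(x_5-x_3)(x_5-x_4)\neq0.
\]

The same triple gives a component of codimension $6$ in type B. In type D, with the indexing of \S\ref{s.D}, take $n=6$, the same $\bk$ and $\bp$, and $\bq=(3,-5)$. Then $\{E_2\supseteq F_5\}$ lies in $\Omega_\triple$ and has codimension $7$, while $|\lambda|=8$.

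\end{document}
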